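\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CH}{{\rm CH}}
\newcommand{\aCH}{\widehat{\rm CH}}
\newcommand{\adeg}{\widehat{\rm deg}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{A convexity theorem for the arithmetic Hodge index form
and the standard conjectures for abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Hodge index form of Gillet and Soul\'e, evaluated on
a cycle with primitive cohomology class, is a geodesically convex
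function of the hermitian metric of the polarization. This holds on
every arithmetic variety and in every codimension. For an abelian
scheme we deduce the arithmetic hard Lefschetz and Hodge index
theorems, modulo the kernel of the intersection pairing, on a subring
which maps onto all algebraic cohomology classes. They hold for an
arbitrary positively curved metric if and only if the height is
positive. It follows that the arithmetic standard conjectures for an
abelian scheme are true either for all arithmetically ample metrics on
a given line bundle or for none.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 14G40, 14C25, 14K15, 32Q15

\noindent Keywords and Phrases: Hodge index theorem, abelian scheme,
space of K\"ahler metrics, Arakelov geometry

\section{Introduction}
The subject of this article is the way in which the sign of an
arithmetic intersection number depends on the hermitian metric. We
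begin with the history of the question.

Higher dimensional Arakelov geometry has good tools for computing with
invariant metrics. The fixed point formula of K.~K\"ohler and
D.~R\"ossler \cite{KR}, which S.~Tang extended to the relative and to
the singular case (cf.\ \cite{T}), gives the heights of flag varieties
\cite{KK} and the arithmetic Chern classes of Gauss--Manin bundles
\cite{MR}. Much less is known about inequalities, and about metrics
without symmetry. The central problem here was posed by H.~Gillet and
C.~Soul\'e in \cite{GS2}.

Let $K$ be a number field. By an arithmetic variety we mean a regular
scheme $X$, projective and flat over $\mathcal O_K$, whose generic
fibre is geometrically connected of dimension $d\geq1$. We call a
hermitian line bundle $\Lb$ on $X$ \emph{positive} if $L$ is ample and
$c_1(\Lb)$ is a K\"ahler form. Put $\ell=\widehat c_1(\Lb)$. The
arithmetic standard conjectures, in their refined form (cf.\
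\cite{Ta,KT}), predict that if $\Lb$ is arithmetically ample, then for
$2p\leq d+1$:

\smallskip
(HL) the map $\ell^{d+1-2p}:\aCH^p(X)_\R\to\aCH^{d+1-p}(X)_\R$ is bijective;

(HI) if $0\neq x\in\aCH^p(X)_\R$ and $\ell^{d+2-2p}x=0$, then
$(-1)^p\adeg(x^2\ell^{d+1-2p})>0$.
\smallskip

A.~Moriwaki \cite{Mo} proved (HI) for $p=1$. K.~K\"unnemann reduced the
conjectures to cycles with harmonic curvature and proved them for
projective spaces \cite{Ku3}. He also obtained Lefschetz theorems for
abelian schemes with translation invariant curvature \cite{Ku2}.
A.~Kresch and H.~Tamvakis \cite{KT} treated the Grassmannians of planes
with their standard metric. For a general metric, Y.~Takeda \cite{Ta}
deduced (HL) and (HI) from conjectures of Grothendieck and Beilinson
after multiplying the metric by a sufficiently small constant, and
S.-W.~Zhang \cite{Z} has carried this comparison further. The constant
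depends on the metric. As Takeda points out, it is difficult to compare
it with the constant which makes $\Lb$ arithmetically ample.

The difficulty is that harmonic forms depend on the metric in a
non-local way. We shall see that their contribution nevertheless has a
sign along the geodesics of the space of K\"ahler metrics. Let
$2p\leq d$ and $k=d-2p$. Let $x\in\aCH^p(X)_\R$ be a class whose
curvature form $c(x)$ is non-zero and primitive with respect to
$\omega=c_1(\Lb)$. We set
\begin{displaymath}
q(x,\Lb)=\frac{\adeg(x^2\ell^{k+1})}{(k+1)\int_{X(\C)}c(x)^2\omega^k},
\qquad
h(\Lb)=\frac{\adeg(\ell^{d+1})}{(d+1)\int_{X(\C)}\omega^d}.
\end{displaymath}
The denominator of $q$ has sign $(-1)^p$, so the inequality in (HI)
reads $q(x,\Lb)>0$. Theorem~\ref{convex} computes the second variation
of $q$ with respect to the metric and shows that $q$ is convex. It has
the following consequence.

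\begin{thm}\label{comparison}
Let $\Lb_0$ and $\Lb_1$ be positive hermitian line bundles on an
arithmetic variety $X$ with the same underlying line bundle. Let
$x_0,x_1\in\aCH^p(X)_\R$ have the same image in $\CH^p(X)_\R$, and
assume that $c(x_j)$ is non-zero and primitive with respect to
$c_1(\Lb_j)$. If the pointwise length of $c(x_0)$ with respect to
$c_1(\Lb_0)$ is locally constant, then
\begin{displaymath}
q(x_1,\Lb_1)-h(\Lb_1)\ \geq\ q(x_0,\Lb_0)-h(\Lb_0).
\end{displaymath}
\end{thm}

Thus one computation with a homogeneous metric gives a lower bound for
all metrics. For abelian schemes the right-hand side vanishes for a
suitable $x_0$, and this leads to our main theorem. Let $A$ be an
abelian scheme over $\mathcal O_K$ with an ample line bundle $L$. Let
$B\subset\aCH(A)_\R$ be the inverse image of the part of degree zero of
Beauville's decomposition of $\CH(A)_\R$, taken with respect to an
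origin for which $L$ is symmetric (see Section~6.1). The ring $B$
contains the classes of all smooth forms and $\widehat c_1(\Lb)$ for
every metric on $L$. It maps onto the ring of all algebraic cohomology
classes, whether or not these are generated by divisors.

\begin{thm}\label{main}
Let $\Lb$ be any positive hermitian line bundle on $A$.

(i). The quotient of $B$ by the kernel of its intersection pairing
satisfies (HL) and (HI) in all codimensions if and only if $h(\Lb)>0$.

(ii). The ring $\aCH(A)_\R$ satisfies (HL) and (HI) in all codimensions
if and only if $h(\Lb)>0$ and the conditions (R) and (B) of
Section~6.1 hold. These two conditions do not involve the metric.
\end{thm}

An arithmetically ample metric has $h(\Lb)>0$. So part (i) is an
unconditional case of the conjectures, and for abelian schemes Takeda's
constant is determined exactly. Conditions (R) and (B) are forms of
Beilinson's conjectures on the regulator and on the height pairing of
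homologically trivial cycles \cite{Bei}. We do not prove them, so the
full conjectures for abelian schemes remain open. What we settle is
everything in them that depends on the metric. The fixed point formula
is not used in the proofs.

Two earlier ideas lie behind the argument. The sign in our second
variation formula has the same source as the semi-positivity of the
biextension metric (cf.\ \cite{Ha}), namely the Hodge--Riemann relations
in degree $2p-1$. The passage from convexity to a global minimum through
approximate geodesics follows X.~Chen's treatment of the K-energy
\cite{Ch}.

The article is organized as follows. Section~2 collects the facts from
K\"ahler geometry which we need. In Section~3 we prove the convexity
theorem in a purely analytic setting, and in Section~4 we translate it
into Theorem~\ref{comparison}. Section~5 contains a lemma of linear
algebra. Theorem~\ref{main} is proved in Section~6.

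\section{Differential-geometric preliminaries}
In this section and the next, $(M,\omega)$ is a compact connected
K\"ahler manifold of dimension $d$. We write $D=i\partial\db$, and we
often omit the sign $\wedge$.

\subsection{Primitive forms}
Let $\mathsf L$ be the multiplication by $\omega$ and $\Lambda$ its
adjoint. Let $\square$ be the common Laplacian of $\partial$ and $\db$,
and $G$ its Green operator. We use the K\"ahler identities in the form
\begin{displaymath}
[\db^*,\mathsf L]=i\partial,\quad [\partial^*,\mathsf L]=-i\db,\quad
[\Lambda,\partial]=i\db^*,\quad [\Lambda,\db]=-i\partial^*,
\end{displaymath}
together with $[\Lambda,\mathsf L]=d-m$ on forms of degree $m$ (cf.\
\cite[Chapter VI]{De}). A form $u$ of degree $m\leq d$ is primitive if
$\Lambda u=0$, or equivalently if $u\,\omega^{d-m+1}=0$. The harmonic
representative of a primitive cohomology class is primitive.

Let $\alpha$ be a real primitive $(p,p)$-form and $\gamma$ a primitive
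$(p-1,p)$-form. The pointwise Hodge--Riemann relations say that
\begin{equation}\label{HR}
(-1)^p\alpha^2\omega^{d-2p}=C|\alpha|^2\omega^d,\qquad
(-1)^{p-1}i\,\overline\gamma\wedge\gamma\wedge\omega^{d+1-2p}
=C'|\gamma|^2\omega^d,
\end{equation}
with positive constants $C,C'$ depending only on $d$ and $p$.

\subsection{A Lefschetz theorem for exact forms}
Let $E^p$ be the image under $D$ of the space of smooth real
$(p-1,p-1)$-forms. The adjoint $D^*=-i\db^*\partial^*$ is a real
operator, and we set $P=D^*G^2$. The next lemma is essentially due to
K\"unnemann \cite{Ku2,Ku3}. We include a proof because we need the
statement about $\db P\sigma$.

\begin{lem}\label{exact}
We have $DP\sigma=\sigma$ for $\sigma\in E^p$. Let $2p\leq d+1$.

(i). The map $\mathsf L^{d+1-2p}:E^p\to E^{d+1-p}$ is bijective.

(ii). If $\sigma\in E^p$ and $\mathsf L^{d+2-2p}\sigma=0$, then
$\db P\sigma$ is primitive. If moreover $\sigma\neq0$, then
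$(-1)^p\int_M(P\sigma)\,\sigma\,\omega^{d+1-2p}>0$.
\end{lem}
\begin{proof}
A form $\sigma\in E^p$ is killed by $\partial$ and $\db$, so that
$DD^*\sigma=\square^2\sigma$. It is orthogonal to the harmonic forms,
hence $DP\sigma=\sigma$. The form $\eta=P\sigma$ is killed by
$\partial^*$ and $\db^*$. The K\"ahler identities give
\begin{displaymath}
[D^*,\mathsf L]=[\Lambda,D]=\partial\partial^*-\db^*\db .
\end{displaymath}
Therefore $P\mathsf L\sigma=\mathsf L\eta+G\sigma$ and
$\Lambda G\sigma=\Lambda DG\eta=D\Lambda G\eta-\eta$. Define
$\Lambda'=D\Lambda P:E^p\to E^{p-1}$. We get
\begin{displaymath}
[\Lambda',\mathsf L]\sigma=D[\Lambda,\mathsf L]\eta+D\Lambda G\sigma
=(d-2p+2)\sigma-\sigma=(d+1-2p)\sigma .
\end{displaymath}
So the nilpotent operators $\mathsf L$ and $\Lambda'$ generate an action
of $\mathfrak{sl}_2$ on $\bigoplus_pE^p$. This proves (i). It also shows
that the kernel of $\mathsf L^{d+2-2p}$ on $E^p$ is the kernel of
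$\Lambda'$.

Suppose that $\Lambda'\sigma=D\Lambda\eta=0$. The form
$\Lambda\eta=D^*G^2\Lambda\sigma$ lies in the image of $D^*$, on which
$D$ is injective. Hence $\Lambda\eta=0$, and
$\Lambda\db\eta=\db\Lambda\eta-i\partial^*\eta=0$. Finally
\begin{displaymath}
(-1)^p\int_M\eta\,\sigma\,\omega^{d+1-2p}
=(-1)^{p-1}\int_Mi\,\partial\eta\wedge\db\eta\wedge\omega^{d+1-2p},
\end{displaymath}
which is positive by (\ref{HR}) unless $\db\eta=0$.
\end{proof}

\subsection{Approximate geodesics}
Let $\mathcal H$ be the space of smooth real functions $\varphi$ such
that $\omega_\varphi=\omega+D\varphi$ is a K\"ahler form. For a real
function $f$, let $V$ be the vector field of type $(1,0)$ with
$\iota_V\omega_\varphi=i\db f$, and put $|\partial f|^2_\varphi=V(f)$.
A path in $\mathcal H$ is a geodesic for Mabuchi's metric \cite{Ma} if
$\ddot\varphi=|\partial\dot\varphi|^2_\varphi$.

\begin{thm}\label{chen}
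For every $\varphi\in\mathcal H$ and $\varepsilon>0$ there is a smooth
path $(\varphi_t)_{0\leq t\leq1}$ in $\mathcal H$ from $0$ to $\varphi$
such that
\begin{displaymath}
(\ddot\varphi_t-|\partial\dot\varphi_t|^2_{\varphi_t})\,\omega_{\varphi_t}^d
=\varepsilon\,\omega^d .
\end{displaymath}
\end{thm}
\begin{proof}
This is the existence of $\varepsilon$-geodesics, proved in \cite{Ch}.
\end{proof}

\section{A convexity theorem for primitive classes}

\subsection{The statement}
Let $2p\leq d$ and $k=d-2p$, and let $\alpha$ be a closed real
$(p,p)$-form which is primitive with respect to $\omega$. For
$\varphi\in\mathcal H$ and a real $(p-1,p-1)$-form $\eta$ we set
\begin{equation}\label{F}
F(\varphi,\eta)=\int_M\varphi\,\alpha^2\sum_{j=0}^k\omega^j\omega_\varphi^{k-j}
+\int_M\eta\,(2\alpha+D\eta)\,\omega_\varphi^{k+1}.
\end{equation}
We say that $\eta$ is \emph{adapted} to $\varphi$ if
$(\alpha+D\eta)\omega_\varphi^{k+1}=0$. Let $\alpha_\varphi$ be the
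$\omega_\varphi$-harmonic form in the class of $\alpha$. By the
$\partial\db$-lemma $\alpha_\varphi=\alpha+D\eta$ for some $\eta$, and
this $\eta$ is adapted. If $\eta$ and $\eta'$ are both adapted, then
\begin{displaymath}
F(\varphi,\eta')-F(\varphi,\eta)
=\int_M(\eta'-\eta)(2\alpha+D\eta+D\eta')\,\omega_\varphi^{k+1}=0 .
\end{displaymath}
This justifies the following definition.

\begin{defn}
We put $I_\alpha(\varphi)=\frac{(-1)^p}{k+1}F(\varphi,\eta)$, where
$\eta$ is adapted to $\varphi$.
\end{defn}

For $p=0$ and $\alpha=1$ we have $\eta=0$, and $I_1$ is the usual
Monge--Amp\`ere energy.

\begin{thm}\label{convex}
Along every smooth path $\varphi=\varphi_t$ in $\mathcal H$ we have
\begin{align}
\frac{d}{dt}I_\alpha(\varphi)&=
(-1)^p\int_M\dot\varphi\,\alpha_\varphi^2\,\omega_\varphi^k,\label{first}\\
\frac{d^2}{dt^2}I_\alpha(\varphi)&=
(-1)^p\int_M(\ddot\varphi-|\partial\dot\varphi|_\varphi^2)\,
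\alpha_\varphi^2\,\omega_\varphi^k
+\frac{2(-1)^{p-1}}{k+1}\int_Mi\,\overline\gamma\wedge\gamma\wedge
\omega_\varphi^{k+1},\label{second}
\end{align}
where $\gamma=\gamma_t$ is a $(p-1,p)$-form which is primitive with
respect to $\omega_\varphi$, and $\gamma=0$ if $p=0$. In particular
$I_\alpha$ is convex along every path with
$\ddot\varphi\geq|\partial\dot\varphi|^2_\varphi$.
\end{thm}

\subsection{Proof of the convexity theorem}
The spaces of harmonic forms have constant dimension, so
$\alpha_{\varphi_t}$ depends smoothly on $t$. Hence so does the adapted
form $\eta_t=P(\alpha_{\varphi_t}-\alpha)$, where $P$ is formed with the
fixed metric $\omega$. The first integral in (\ref{F}) equals
\begin{displaymath}
\sum_{j=0}^k\binom{k+1}{j+1}\int_M\varphi\,(D\varphi)^j\alpha^2\omega^{k-j}.
\end{displaymath}
Integrating by parts, we see that its derivative is
$(k+1)\int\dot\varphi\,\alpha^2\omega_\varphi^k$. The derivative of the
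second integral is
\begin{displaymath}
2\int_M\dot\eta\,\alpha_\varphi\,\omega_\varphi^{k+1}
+(k+1)\int_M\dot\varphi\,(\alpha_\varphi^2-\alpha^2)\,\omega_\varphi^k .
\end{displaymath}
Since $\alpha_\varphi\omega_\varphi^{k+1}=0$, this proves (\ref{first}).

Now fix $t$. Until the end of the proof we write $\omega$ and $\alpha$
for $\omega_{\varphi_t}$ and $\alpha_{\varphi_t}$, and all operators
refer to this metric. Put $f=\dot\varphi_t$ and
$\sigma=\frac{d}{dt}\alpha_{\varphi_t}\in E^p$. Differentiating
(\ref{first}) gives
\begin{equation}\label{raw}
(-1)^p\frac{d^2}{dt^2}I_\alpha=\int_M\ddot\varphi\,\alpha^2\omega^k+U+2T,
\end{equation}
where
\begin{displaymath}
U=k\int_Mf\,Df\,\alpha^2\omega^{k-1},\qquad
T=\int_Mf\,\sigma\,\alpha\,\omega^k .
\end{displaymath}

We use the relation $\alpha\,\omega^{k+1}=0$ in two ways. First we
differentiate it with respect to $t$, which gives
\begin{equation}\label{sigma}
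\sigma\,\omega^{k+1}=-(k+1)\,Df\,\alpha\,\omega^k .
\end{equation}
Multiplying by $\omega$ we get $\sigma\,\omega^{k+2}=0$. By
Lemma~\ref{exact}, the real form $\xi=P\sigma$ satisfies $D\xi=\sigma$,
and $\db\xi$ is primitive.

Secondly we contract the relation with the vector field $V$ defined by
$\iota_V\omega=i\db f$. Writing $\beta=\iota_V\alpha$, we obtain
\begin{equation}\label{beta}
\beta\,\omega^{k+1}=-(k+1)\,i\db f\wedge\alpha\,\omega^k,\qquad
\overline\beta\,\omega^{k+1}=(k+1)\,i\partial f\wedge\alpha\,\omega^k .
\end{equation}
In particular $\beta\,\omega^{k+2}=0$, so the $(p-1,p)$-form $\beta$ is
primitive. Hence
\begin{displaymath}
\gamma=i\db\xi-\beta
\end{displaymath}
is primitive. We have
\begin{displaymath}
i\,\overline\gamma\wedge\gamma=i\,\partial\xi\wedge\db\xi
-\partial\xi\wedge\beta+\overline\beta\wedge\db\xi
+i\,\overline\beta\wedge\beta ,
\end{displaymath}
and we integrate the four terms against $\omega^{k+1}/(k+1)$.

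By (\ref{sigma}), the first term gives
\begin{displaymath}
-\frac1{k+1}\int_M\xi\,\sigma\,\omega^{k+1}
=\int_M\xi\,Df\,\alpha\,\omega^k=T .
\end{displaymath}
By (\ref{beta}), the second term gives
$\int i\,\partial\xi\wedge\db f\wedge\alpha\,\omega^k=-T$. The third
term is the complex conjugate of the second, so it also gives $-T$. By
(\ref{beta}) again, the fourth term gives
$-\int\partial f\wedge\beta\wedge\alpha\,\omega^k$. To evaluate this
integral we contract $V$ with the form
$\partial f\wedge\alpha^2\omega^k$, which vanishes because its degree is
$2d+1$. The result is
\begin{displaymath}
2\,\partial f\wedge\beta\wedge\alpha\,\omega^k
=|\partial f|^2\alpha^2\omega^k
-k\,i\,\partial f\wedge\db f\wedge\alpha^2\omega^{k-1}.
\end{displaymath}
The integral of the right-hand side is
$\int|\partial f|^2\alpha^2\omega^k+U$. Adding the four contributions,
we find
\begin{displaymath}
\frac2{k+1}\int_Mi\,\overline\gamma\wedge\gamma\wedge\omega^{k+1}
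=-2T-U-\int_M|\partial f|^2\alpha^2\omega^k .
\end{displaymath}
Together with (\ref{raw}) this is (\ref{second}). The computation is
also valid for $p=0$, where $\sigma$, $\xi$ and $\beta$ are zero. The
last assertion of the theorem follows from (\ref{HR}). \qed

\subsection{Forms of constant length}
We return to the notation of Section~3.1, and we put
$N=(-1)^p\int_M\alpha^2\omega^k$ and $v=\int_M\omega^d$.

\begin{cor}\label{minimum}
If $\alpha$ has constant length with respect to $\omega$, then
\begin{displaymath}
I_\alpha(\varphi)\geq\frac Nv\,I_1(\varphi)
\qquad\text{for all }\varphi\in\mathcal H .
\end{displaymath}
\end{cor}
\begin{proof}
Let $\varphi_t$ be the path of Theorem~\ref{chen}, and let
$J(t)=I_\alpha(\varphi_t)-\frac NvI_1(\varphi_t)$. Then $J(0)=0$. By
(\ref{HR}) and the hypothesis we have
$(-1)^p\alpha^2\omega^k=\frac Nv\omega^d$, so (\ref{first}) gives
$J'(0)=0$. By (\ref{second}), the second derivative of
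$I_\alpha(\varphi_t)$ is non-negative, and that of $I_1(\varphi_t)$
equals $\varepsilon v$. Hence $J''\geq-\varepsilon N$ and
$J(1)\geq-\varepsilon N/2$. The number $J(1)$ does not depend on
$\varepsilon$, so $J(1)\geq0$.
\end{proof}

\section{Arithmetic comparison theorem}
Let $X$ be an arithmetic variety. We use the arithmetic Chow ring
$\aCH(X)_\R$ with real coefficients of \cite{GS1,GS2}. From now on a
$(p,p)$-form on $X(\C)$ is smooth and real, and is multiplied by
$(-1)^p$ under the complex conjugation of $X(\C)$. We write $H^{p,p}$
for the corresponding space of cohomology classes. The operators
$\mathsf L,\Lambda,G,D,P$ of Section~2 preserve such forms.

Let $a$ be the usual map from forms to $\aCH(X)_\R$, and let $c$ be the
curvature map. To avoid constants we put $b=2\pi a$ and
$\langle y\rangle=\frac1\pi\adeg(y)$. The image of $b$ is the kernel of
the surjection $\aCH(X)_\R\to\CH(X)_\R$, the map $b$ kills
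${\rm Im}\,\partial+{\rm Im}\,\db$, and
\begin{equation}\label{rules}
c(b(\eta))=D\eta,\qquad x\cdot b(\eta)=b(c(x)\eta),\qquad
\langle b(\eta)\rangle=\int_{X(\C)}\eta .
\end{equation}
If $D\eta=0$, then $\eta$ is congruent to its harmonic part modulo
${\rm Im}\,\partial+{\rm Im}\,\db$. So the kernel of $c$ in
${\rm Im}\,b$ is the sum of the spaces $b(H^{p,p})$.

\begin{proof}[Proof of Theorem~\ref{comparison}]
Put $\ell_j=\widehat c_1(\Lb_j)$, $\omega=c(\ell_0)$ and
$\alpha=c(x_0)$. We can write $\ell_1=\ell_0+b(\varphi)$ and
$x_1=x_0+b(\eta)$. On each component $M$ of $X(\C)$, the function
$\varphi$ lies in $\mathcal H$ and $\eta$ is adapted to $\varphi$. By
(\ref{rules}),
\begin{displaymath}
\ell_1^{k+1}-\ell_0^{k+1}
=b\Big(\varphi\sum_{j=0}^k\omega^j\omega_\varphi^{k-j}\Big),\qquad
x_1^2-x_0^2=b\big(\eta(2\alpha+D\eta)\big).
\end{displaymath}
So $\langle x_1^2\ell_1^{k+1}\rangle-\langle x_0^2\ell_0^{k+1}\rangle$
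is the sum over the components of the numbers $F(\varphi,\eta)$.

The numbers $(-1)^pN$ and $v$ are degrees of real zero-cycles on $X_K$.
They are therefore the same on all $m=[K:\Q]$ components, and $N>0$ by
(\ref{HR}). Consequently
\begin{displaymath}
q(x_1,\Lb_1)-q(x_0,\Lb_0)=\frac{\pi}{mN}\sum_MI_\alpha(\varphi|_M),\qquad
h(\Lb_1)-h(\Lb_0)=\frac{\pi}{mv}\sum_MI_1(\varphi|_M).
\end{displaymath}
We conclude by Corollary~\ref{minimum}.
\end{proof}

\begin{rem}
The hypothesis on the length holds for every parallel form. Examples are
the primitive polynomials in the Chern forms of automorphic bundles on a
compact Shimura variety, with its locally symmetric metric.
\end{rem}

\section{Lefschetz modules}

\begin{defn}
A Lefschetz module is a graded real vector space
$V=\bigoplus_{p=0}^{d+1}V^p$, with a symmetric pairing
$\langle\cdot,\cdot\rangle:V^p\times V^{d+1-p}\to\R$ and a self-adjoint
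operator $\ell$ of degree one. It is \emph{polarized} if it satisfies
(HL) and (HI) for all $2p\leq d+1$.
\end{defn}

The pairing of a polarized module is non-degenerate, by the Lefschetz
decomposition. An orthogonal direct sum of polarized modules is
polarized.

Let $\cA=\bigoplus_{p=0}^d\cA^p$ be a graded subspace of
$\bigoplus_pH^{p,p}$ which is stable under a K\"ahler class $\mathsf L$
and satisfies the hard Lefschetz theorem. Denote its primitive part by
$\cA^p_{\rm prim}$. The following criterion is of the kind used in
\cite{Ku3,KT}.

\begin{lem}\label{linear}
Let $V$ be a Lefschetz module with exact sequences
\begin{displaymath}
0\to\cA^{p-1}\stackrel{b}{\to}V^p\stackrel{{\rm cl}}{\to}\cA^p\to0
\end{displaymath}
which intertwine $\ell$ and $\mathsf L$, and assume that
$\langle b(u),x\rangle=\int u\,{\rm cl}(x)$. Suppose that
$(-1)^p\langle x,\ell^{d+1-2p}x\rangle>0$ whenever $2p\leq d$ and
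${\rm cl}(x)$ is a non-zero element of $\cA^p_{\rm prim}$. Then $V$ is
polarized.
\end{lem}
\begin{proof}
Let $2p\leq d$ and $k=d-2p$. If ${\rm cl}(x)$ and ${\rm cl}(x')$ are
primitive of degree $p$, then $(-1)^p\langle x,\ell^{k+1}x'\rangle$
depends only on these classes. This defines a positive definite form on
$\cA^p_{\rm prim}$. Choose a basis $\{\alpha\}$ of $\cA^p_{\rm prim}$
which is orthonormal for $(-1)^p\int\alpha\alpha'\mathsf L^k$ and which
diagonalizes this form, with diagonal entries $q_\alpha>0$.

Let $x_\alpha$ be a lift of $\alpha$. Then $\ell^{k+1}x_\alpha=b(u)$ with
\begin{displaymath}
u\in\cA^{d-p}=\mathsf L^k\cA^p_{\rm prim}\oplus\mathsf L^{k+1}\cA^{p-1}.
\end{displaymath}
After changing $x_\alpha$ by an element of $b(\cA^{p-1})$, we may assume
that $u$ lies in the first summand. Pairing with the $x_{\alpha'}$ then
gives
\begin{displaymath}
\ell^{k+1}x_\alpha=q_\alpha\,b(\mathsf L^k\alpha),\qquad
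\ell^{k+2}x_\alpha=0 .
\end{displaymath}
Put $y_\alpha=\ell x_\alpha-q_\alpha b(\alpha)$, so that
$\ell^ky_\alpha=0$. As $p$ and $\alpha$ vary, the elements
$\ell^jx_\alpha$ and $b(\mathsf L^j\alpha)$ with $0\leq j\leq k$ form a
basis of $V$. Since $q_\alpha\neq0$, so do the elements
\begin{displaymath}
\ell^jx_\alpha\quad(0\leq j\leq k+1),\qquad
\ell^jy_\alpha\quad(0\leq j\leq k-1).
\end{displaymath}
Each of these strings is centred at degree $(d+1)/2$, which proves (HL).

For $2p\leq d+1$, the kernel of $\ell^{d+2-2p}$ in $V^p$ is spanned by
the $x_\alpha$ with $\alpha$ of degree $p$ and the $y_\beta$ with
$\beta$ of degree $p-1$. Put $e=d+1-2p$. Then
\begin{align*}
(-1)^p\langle x_\alpha,\ell^ex_{\alpha'}\rangle&=q_\alpha\delta_{\alpha\alpha'},\\
\langle y_\beta,\ell^ex_\alpha\rangle&=q_\alpha\int\beta\,\alpha\,\mathsf L^e=0,\\
(-1)^p\langle y_\beta,\ell^ey_{\beta'}\rangle
&=-(q_\beta-2q_\beta)\delta_{\beta\beta'}=q_\beta\delta_{\beta\beta'}.
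\end{align*}
This proves (HI).
\end{proof}

\section{The standard conjectures for abelian schemes}

\subsection{The statement}
We first explain the notation of Theorem~\ref{main}. Let $A$ be an
abelian scheme of relative dimension $d$ over $\mathcal O_K$ and let $L$
be an ample line bundle. Write $L=L_++L_-$ in ${\rm Pic}(A)_\Q$, with
$L_+$ symmetric and $L_-$ antisymmetric. The map $s\mapsto t_s^*L-L$,
where $t_s$ is the translation by $s$, identifies $A(K)_\Q$ with the
space of antisymmetric classes. So there are $n\geq2$ and $s\in A(K)$
with $t_s^*L-L=(n-1)L_-$. The morphism $g=t_s\circ[n]$ then satisfies
$g^*L=n^2L$ in ${\rm Pic}(A)_\Q$. If $L$ is symmetric, one can take
$g=[2]$. We set
\begin{displaymath}
\CH^p_0=\{u\in\CH^p(A)_\R\mid g^*u=n^{2p}u\},
\end{displaymath}
and we let $B$ be the inverse image of the subring
$\CH_0=\bigoplus_p\CH_0^p$ in $\aCH(A)_\R$.

Let $\cA^p\subset H^{p,p}$ be the image of the cycle class map on
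$\CH^p(A)_\R$, and let $\CH^p_{\rm hom}$ be its kernel. Every element of
$\CH_{\rm hom}$ has a lift to $\aCH(A)_\R$ with zero curvature. By
(\ref{rules}), the intersection number of two such lifts does not depend
on their choice. This is the height pairing. The two conditions in
Theorem~\ref{main} are the following.

\smallskip
(R) For all $p$, the map $a$ kills every class in $H^{p,p}$ which is
orthogonal to $\cA^{d-p}$.

(B) The space $\CH_{\rm hom}$, with the height pairing and the operator
$c_1(L)$, is a polarized Lefschetz module.
\smallskip

The kernel of $a$ is spanned by the image of the regulator (cf.\
\cite{GS1}), so (R) is a statement about the size of this image. For
$p=0$ it is Dirichlet's unit theorem.

\subsection{Canonical lifts of algebraic classes}
We need the following facts on Beauville's decomposition \cite{Bea}.

\begin{thm}\label{beauville}
The operator $g^*$ is diagonalizable on $\CH^p(A)_\R$, with eigenvalues
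among $1,n,\dots,n^{2d}$. For $2p\leq d$, the map
$c_1(L)^{d-2p}:\CH_0^p\to\CH_0^{d-p}$ is bijective.
\end{thm}
\begin{proof}
When $g=[n]$ and $L$ is symmetric, these are the theorems of
Deninger--Murre \cite{DM} and K\"unnemann \cite{Ku1}; for the base
$\mathcal O_K$ see \cite{Ku2}. In general, $g$ has a fixed section over
a finite extension of $K$. If we take it as the origin, then $g$ becomes
$[n]$ and $L$ becomes symmetric in ${\rm Pic}(A)_\Q$. Pull-back and
push-forward along the base extension commute with $g^*$ and $c_1(L)$,
and their composite is multiplication by the degree. So both statements
descend to $A$.
\end{proof}

In particular $\CH_0^{d+1}=0$. Since $g^*$ acts on $H^{p,p}$ by
$n^{2p}$, the space $\CH^p_0$ maps onto $\cA^p$. Hence $\cA$ satisfies
the hard Lefschetz theorem. By the Hodge--Riemann relations, the pairing
$\cA^p\times\cA^{d-p}\to\R$ is perfect.

Let $C^p$ be the space of those $x\in\aCH^p(A)_\R$ for which $c(x)$ is
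translation invariant and $g^*x=n^{2p}x$. Then $C=\bigoplus_pC^p$ is a
subring of $B$.

\begin{lem}\label{lifts}
(i). The map $C\to\CH_0$ is an isomorphism. We denote by
$\theta\in C^1$ the lift of $c_1(L)$.

(ii). For $2p\leq d$ there is a linear map
$\alpha\mapsto\widehat\alpha$ from $\cA^p_{\rm prim}$ to $C^p$ such that
$\widehat\alpha$ has cohomology class $\alpha$ and
$\theta^{d+1-2p}\,\widehat\alpha=0$.
\end{lem}
\begin{proof}
(i). Every element of $\CH^p(A)_\R$ has a lift with invariant curvature,
and this lift is unique up to $b(H^{p-1,p-1})$. On the latter space
$g^*$ acts by $n^{2p-2}\neq n^{2p}$. So every element of $\CH_0^p$ has
exactly one lift in $C^p$.

(ii). For $p=0$ we have $\theta^{d+1}=0$, because $C^{d+1}=0$. Let
$p\geq1$ and $k=d-2p$. It is enough to treat a basis. Choose $x\in C^p$
with class $\alpha$. By (i) and Theorem~\ref{beauville} we can write
$\theta^{k+1}x=\theta^{k+2}x'$ with $x'\in C^{p-1}$. The class of $x'$
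is killed by $\mathsf L^{k+2}$, so it is zero by the hard Lefschetz
theorem. We take $\widehat\alpha=x-\theta x'$.
\end{proof}

Now fix a positive metric on $L$, and put $\ell=\widehat c_1(\Lb)$. Then
$\ell=\theta+b(\varphi)$ for some function $\varphi$. Thus
$\theta=\widehat c_1(\Lb_0)$ for a metric on $L$ whose curvature is an
invariant K\"ahler form.

\begin{prop}\label{key}
Let $0\neq\alpha\in\cA^p_{\rm prim}$. Let $x=\widehat\alpha+b(\eta)$ be
such that $c(x)$ is harmonic with respect to $c_1(\Lb)$. Then
$q(x,\Lb)\geq h(\Lb)$.
\end{prop}
\begin{proof}
The form $c(x)$ is harmonic and its class is primitive, so it is
primitive for $c_1(\Lb)$. The invariant form $c(\widehat\alpha)$ is
primitive for $c_1(\Lb_0)$ and has locally constant length. By
Lemma~\ref{lifts} we have $q(\widehat\alpha,\Lb_0)=0$ and $h(\Lb_0)=0$.
So the assertion is Theorem~\ref{comparison}.
\end{proof}

\subsection{Proof of the main theorem}
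Let $\widehat\cA\subset C$ be the span of the elements
$\theta^j\widehat\alpha$. By Lemma~\ref{lifts} it is stable under
$\theta$ and maps isomorphically onto $\cA$. We define three graded
subspaces of $\aCH(A)_\R$, none of which depends on the metric:
\begin{align*}
W&=\widehat\cA+{\rm Im}\,b,\\
Z&=\{z\mid c(z)=0\text{ and $z$ is orthogonal to }\widehat\cA\},\\
R&=\{b(u)\mid u\text{ is a cohomology class orthogonal to }\cA\}.
\end{align*}
The rules (\ref{rules}) show that all three are stable under $\ell$,
that $\ell$ acts on $Z$ as $\theta$, that $Z$ is orthogonal to $W$, and
that $W\cap Z=R$.

Moreover $W+Z=\aCH(A)_\R$. Indeed, by the $\partial\db$-lemma we can
make the curvature of any class zero by subtracting an element of $W$.
Since the pairing on $\cA$ is perfect, we can then make the class
orthogonal to $\widehat\cA$ by subtracting an element of $b(\cA)$.

Hence $\overline W=W/R$ is a Lefschetz module, and we have an exact
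sequence compatible with $\ell$:
\begin{equation}\label{sequence}
0\to Z\to\aCH(A)_\R\to\overline W\to0 .
\end{equation}

\begin{prop}\label{polarized}
The module $\overline W$ is polarized if and only if $h(\Lb)>0$.
\end{prop}
\begin{proof}
The condition is necessary, since it is (HI) for $p=0$. Assume that
$h(\Lb)>0$. In what follows, harmonic forms are taken with respect to
$\omega=c_1(\Lb)$.

Let $V\subset\overline W$ be the subspace of classes with harmonic
curvature. Let $V'$ be the subspace of classes $b(\eta)$ with $\eta$
orthogonal to the harmonic forms. Multiplication by $\omega$ commutes
with the harmonic projection, so both are stable under $\ell$. They are
orthogonal by (\ref{rules}), and $\overline W=V\oplus V'$ by the
$\partial\db$-lemma.

The curvature identifies $V'^p$ with $E^p$, the inverse map being
$\sigma\mapsto b(P\sigma)$. Under this identification $\ell$ becomes
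$\mathsf L$, and the pairing becomes
$(\sigma,\sigma')\mapsto\int(P\sigma)\sigma'$. So $V'$ is polarized by
Lemma~\ref{exact}.

The kernel of the class map $V^p\to\cA^p$ is $b(H^{p-1,p-1})/R^p$. This
space is isomorphic to $\cA^{p-1}$, because the pairing on $\cA$ is
perfect. So $V$ has the shape considered in Lemma~\ref{linear}. An
element of $V^p$ with non-zero primitive class $\alpha$ is represented
by some $x=\widehat\alpha+b(\eta)$ with harmonic curvature.
Proposition~\ref{key} gives $q(x,\Lb)\geq h(\Lb)>0$, that is,
$(-1)^p\langle x^2\ell^{d+1-2p}\rangle>0$. Hence $V$ is polarized by
Lemma~\ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i). Let $C'$ be the kernel of the class map $C\to\cA$. Its elements
have zero curvature, and they are orthogonal to $C$ because
$C^{d+1}=0$. Hence $C'\subset Z$. We have $B=C+{\rm Im}\,b=W+C'$. The
space $R+C'$ is orthogonal to $B$, and it meets $W$ in $R$. Thus
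$B/(R+C')=\overline W$. The pairing on $\overline W$ does not depend on
the metric, and it is non-degenerate by Proposition~\ref{polarized}
applied to any metric of positive height. So $\overline W$ is the
quotient of $B$ by the kernel of its pairing, and (i) is
Proposition~\ref{polarized}.

(ii). The map $Z\to\CH_{\rm hom}$ is surjective with kernel $R$. It is
compatible with the pairings, and it takes $\theta$ to $c_1(L)$.
Condition (R) says that $R=0$. Since $R$ lies in the kernel of the
pairing of $Z$, the module $Z$ is polarized if and only if (R) and (B)
hold.

Suppose that $h(\Lb)>0$ and that (R) and (B) hold. Then $\aCH(A)_\R$ is
the orthogonal direct sum of the polarized modules $W=\overline W$ and
$Z$. So it is polarized.

Conversely, suppose that $\aCH(A)_\R$ is polarized. Then $h(\Lb)>0$ by
(HI) for $p=0$, and $\overline W$ satisfies (HL) by
Proposition~\ref{polarized}. By (\ref{sequence}) and the five lemma, $Z$
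satisfies (HL). It satisfies (HI) because it is a submodule of
$\aCH(A)_\R$. So $Z$ is polarized, and (R) and (B) hold.
\end{proof}

\begin{cor}
If the arithmetic standard conjectures hold on an abelian scheme for one
positive metric on $L$, then they hold for every positive metric on $L$
of positive height. In particular they hold for every arithmetically
ample metric on $L$.
\end{cor}

\end{document}
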